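\documentclass{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\TT}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Landau equation at the finite energy threshold]{Cauchy problem and stability for the inhomogeneous Landau equation at the finite energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Landau equation on the torus with $\gamma\in[-2,1]$. We prove global existence and convergence to equilibrium for measurable perturbations of a Maxwellian that are dominated by a small, bounded, radially nonincreasing function of finite energy, such as $\eps\la v\ra^{-k}$ with $k>5$. This threshold is optimal. The convergence is exponential for $\gamma\ge0$, and for $\gamma<0$ we obtain its sharp rate from the initial tail. The solution is unique when $k>6+\max(\gamma,\gamma/2)$. Finally, for $\gamma>-1$ we show that the Maxwellian is unstable in every space $L^p_vL^\infty_x(\la v\ra^k)$ with $p<\infty$, in contrast with the Boltzmann equation for hard spheres.
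\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
We study the spatially inhomogeneous Landau equation for a density $F=F(t,x,v)\ge0$ on $\OO=\T^3\times\R^3$, with $\T^3=\R^3/\mathbb Z^3$:
\begin{equation}\label{landau}
\TT F:=\partial_tF+v\cdot\nabla_xF=Q(F,F),\qquad F_{|t=0}=F_0 .
\end{equation}
Convolutions and derivatives without a subscript act on $v$. The collision operator is
\[
Q(H,u)=\nabla\cdot\big((a*H)\nabla u-(b*H)u\big)=(a*H):\nabla^2u+2(\gamma+3)J[H]\,u,
\]
where $a$ is the symmetric matrix with $a(z)\xi\cdot\xi=|z|^\gamma|z\wedge\xi|^2$, $b(z)=-2|z|^\gamma z$, and $J[H]=|\cdot|^\gamma*H$. Throughout, $\gamma\in[-2,1]$. This covers hard potentials ($\gamma>0$), Maxwellian molecules ($\gamma=0$) and moderately soft potentials ($\gamma<0$).

Total mass, momentum and energy are conserved, and Maxwellians are steady states. We work near $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, where the linearized operator is
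\[
\Lambda g=-v\cdot\nabla_xg+Q(\mu,g)+Q(g,\mu).
\]
Let $\HH=L^2(\OO;\mu^{-1}dx\,dv)$. Let $\Pi g$ be the element of $\mathrm{span}\{\mu,v_i\mu,|v|^2\mu\}$ with the same total mass, momentum and energy as $g$. It is known \cite{MN,Wu}, \cite[Theorem 2.1]{CTW} that for some $\lambda_0,C_0>0$,
\begin{equation}\label{gap}
\|e^{t\Lambda}g-\Pi g\|_\HH\le C_0e^{-\lambda_0t}\|g-\Pi g\|_\HH .
\end{equation}
We fix any $\lambda_0$ for which this holds.

\subsection{Notations}
We write $r=\la v\ra=(1+|v|^2)^{1/2}$ and $\gamma_+=\max(\gamma,0)$, and $B_\rho$ is the ball of radius $\rho$ centered at $0$. The letters $c,C$ denote positive constants, and $A\lesssim B$ means $A\le CB$. With $D_j=\{2^j\le r<2^{j+1}\}$, we set
\[
\|f\|_X=\sum_{j\ge0}2^{5j}\|f\|_{L^\infty(\T^3\times D_j)},\qquad \|f\|_Z=\|r^{\gamma_+}f\|_X .
\]
Thus $f\in X$ exactly when $|f|$ lies below a bounded nonincreasing function of $|v|$ with finite energy. In particular $r^{-k}\in X$ if and only if $k>5$.

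A function $H\ge0$ on $[0,T]\times\OO$ is \emph{admissible} if $\|H(t)\|_X$ is bounded, and $\|H(t)\|_Z$ is integrable on $(0,T)$ and locally bounded on $(0,T]$. A \emph{solution} of the linear equation
\begin{equation}\label{lin}
\TT u=Q(H,u)-Vu+S
\end{equation}
is a distributional solution with $u\in C([0,T];L^1(\OO))$, $r^{9/2}u$ bounded and $\nabla u\in L^2_{\rm loc}((0,T]\times\OO)$. A solution of \eqref{landau} is an admissible $F$ that solves \eqref{lin} with $H=F$ and $V=S=0$.

\subsection{Main results}
\subsubsection{Cauchy theory and convergence to equilibrium}

\begin{thm}\label{main}
Let $\gamma\in[-2,1]$. There are $\eps_0,\lambda,C>0$ with the following property. Let $F_0\ge0$ satisfy $\|F_0-\mu\|_X\le\eps_0$. Let $\MM(v)$ be the Maxwellian with the same total mass, momentum and energy, and set $f_0=F_0-\MM$.
\begin{enumerate}[(i)]
\item Equation \eqref{landau} has a global solution, and every solution extends to a global one. For each of them, $f=F-\MM$ satisfies
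\[
\sup_{t\ge0}\|f(t)\|_X\le C\|f_0\|_X,\qquad \sup_{t\ge0}\|r^kf(t)\|_{L^\infty}\le C_k\|r^kf_0\|_{L^\infty}\quad(k>5).
\]
\item If $\gamma\ge0$, then $\|f(t)\|_X\le Ce^{-\lambda t}\|f_0\|_X$. When $\MM=\mu$, one can take $\lambda=\lambda_0$ if $\gamma>0$, and any $\lambda<\min(\lambda_0,4)$, with $C=C_\lambda$, if $\gamma=0$.
\item If $\gamma<0$, then $\|f(t)\|_X\le C\|f_0\one_{\{r^{|\gamma|}\ge\lambda t\}}\|_X+Ce^{-\lambda t}\|f_0\|_X$, which tends to $0$.
\item If $r^kF_0$ is bounded for some $k>k_*:=6+\max(\gamma,\gamma/2)$, the solution is unique.
\end{enumerate}
\end{thm}

Away from vacuum, smallness is only needed in $L^1$.

\begin{thm}\label{large}
Let $\gamma\in[-2,1]$, $c_0\in(0,1]$ and $G\in X$. There are $\eps>0$ and $t_0\in(0,1]$ such that, if
\[
c_0\one_{B_{c_0}}(v)\le F_0\le G\qquad\text{and}\qquad\|F_0-\mu\|_{L^1(\OO)}\le\eps,
\]
then \eqref{landau} has a global solution. Every global solution satisfies $\|F(t_0)-\mu\|_X\le\eps_0$, so Theorem~\ref{main} applies from time $t_0$. Statement (iv) also holds for these data.
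\end{thm}

We now compare these statements with earlier work. The perturbative theory began with Guo \cite{Guo} and Mouhot and Neumann \cite{MN}, in Sobolev spaces with a Gaussian weight. Carrapatoso, Tristani and Wu \cite{CTW} enlarged the space to one with three $x$-derivatives in a weighted $L^2$ space. Their weight is $r^k$ with $k>\gamma+17/2$ if $\gamma\ge0$, and is at least stretched exponential if $\gamma<0$. They obtained uniqueness and any exponential rate below the linear one. For very soft potentials $\gamma<-2$, Carrapatoso and Mischler \cite{CM17} reached the finite energy weight $k>7/2$ in $H^2_xL^2_v$. Less regular data were treated with Gaussian weights in \cite{DLSS,KGH}, and with high polynomial weights for $\gamma\le-2$ in \cite{CNY}. See also \cite{OW} for well-posedness in bounded domains with Gaussian weights.

The closest result is that of Carrapatoso and Mischler \cite{CM24}. In a bounded domain with Maxwell reflection, they construct global solutions for data that are small in $L^\infty(r^k)$, with $k>k_0>8+\gamma$, without uniqueness. For $\gamma<0$ their rate is $(\log t/t)^{(k-k_0)/|\gamma|}$. On the torus, Theorem~\ref{main} lowers the threshold to $k>5$, and for $\gamma<0$ it gives the rate $t^{-(k-5)/|\gamma|}$. For $\gamma>0$ it attains the linear rate itself.

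Local existence for bounded data with $k>5$ is known for $\gamma\in[-2,0)$ \cite{HST}. For hard potentials the local theory of \cite{ST} assumes stretched exponential decay, and there the condition $k>5$ does not even make $a*F_0$ finite. Uniqueness for soft potentials was proved under continuity assumptions in \cite{HST,HW,Wang}. The last of these treats uniformly continuous solutions with $k\ge44$.

\subsubsection{Optimality}
We call $\mu$ \emph{unstable} in a normed space $E$ if there are $\eps_*>0$ and data arbitrarily close to $\mu$ in $E$, covered by Theorem~\ref{main}(i) and (iv), whose solutions satisfy $\sup_t\|F(t)-\mu\|_E\ge\eps_*$. Let $E^p_k=L^p_vL^\infty_x(r^k)$, with norm $\|r^k\|f\|_{L^\infty_x}\|_{L^p_v}$, for $1\le p\le\infty$ and $k\ge0$.

\begin{thm}\label{sharp}
\begin{enumerate}[(i)]
\item If $m(r)\ge1$ is nondecreasing and $\int r^2m^{-1}dv=\infty$, then $\mu$ is unstable in the space with norm $\|mf\|_{L^\infty}$. It is also unstable in $E^p_k$ if $k<5-3/p$.
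\item If $\gamma>-1$, $p<\infty$ and $k\ge5-3/p$, then $\mu$ is unstable in $E^p_k$, even among data with $\MM=\mu$.
\item If $\gamma<0$, the solutions of Theorem~\ref{main} satisfy, for $t\ge1$,
\[
\|f(t)\|_X\ge c\int_{\{r^{|\gamma|}\ge Ct\}}F_0\,r^2\,dx\,dv-Ce^{-ct}.
\]
\end{enumerate}
\end{thm}

If the integral in (i) is finite, the corresponding space embeds in $X$. So Theorem~\ref{main} covers every nondecreasing weight that is not excluded by (i). For $\gamma\in(-1,1]$ we obtain a complete classification:
\[
\mu\text{ is stable in }L^p_vL^\infty_x(\la v\ra^k)\quad\Longleftrightarrow\quad p=\infty\text{ and }k>5 .
\]
In particular, the theorem of Gualdani, Mischler and Mouhot \cite{GMM} on stability in $L^1_vL^\infty_x(r^k)$, $k>2$, for hard spheres is false for the Landau equation in this range. By (iii), the rate $t^{-(k-5)/|\gamma|}$ is attained by $F_0=\mu+\eps r^{-k}$, and exponential convergence requires an exponential moment of order $|\gamma|$.

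The results have three limits. We do not prove uniqueness for $5<k\le k_*$ (a range that is empty only for $\gamma=-2$), nor for general data in $X$. The obstruction in Theorem~\ref{sharp}(i) is the energy, so it does not exclude slower pointwise decay among data of prescribed energy. Finally, our data are bounded, so our class and that of \cite{CTW} are not nested.

\subsubsection{The linear equation and the strategy}
A fast particle is slowed down by a friction of size $2\rho r^{\gamma+1}$, where $\rho$ is the local density, and radial diffusion is much weaker than this friction. As a result, functions that decrease at least like $r^{-9/2}$ are supersolutions at large speed, and every element of $X$ lies below such a function of comparable norm. For $\gamma>0$ the friction also makes the moment of order $2+\gamma$ integrable in time. On the other hand, the friction displaces thin velocity shells by an amount that depends on $x$, and this causes the instability for $p<\infty$.

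For large times we split the perturbation into a tail, controlled by the comparison principle, and a part with Gaussian decay, controlled by \eqref{gap}. The splitting goes back to Caflisch \cite{Caf} and underlies \cite{GMM,CTW}. As in \cite{CM24}, we keep the nonlinear coefficient in the linear operator and use a Schauder fixed point. Barriers were used for the Landau equation in \cite{CSS,Sn,HST}, and for the Boltzmann equation near equilibrium in \cite{SS}.

Section~\ref{sec:lin} treats the linear equation. Section~\ref{sec:NL} proves Theorems~\ref{main} and~\ref{large}, and Section~\ref{sec:opt} proves Theorem~\ref{sharp}.

\section{The linear equation}\label{sec:lin}

\subsection{Preliminaries}
We use the anisotropic norm $|\xi|_v^2=r^\gamma(|\xi|^2+|v\wedge\xi|^2)$.

\begin{lem}\label{coef}
\begin{enumerate}[(a)]
\item We have $J[|f|]\lesssim r^\gamma\|f\|_X$, $J[r^2|f|]\lesssim r^\gamma\|f\|_Z$ and $|b*f|\lesssim r^{\gamma+1}\|f\|_X$.
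\item We have $|(a*f)\xi\cdot\xi|\lesssim\|r^{2+\gamma_+}f\|_{L^1_v}|\xi|_v^2\lesssim\|f\|_Z|\xi|_v^2$ and $|\nabla((a*f)\xi\cdot\xi)|\lesssim\|f\|_Z|\xi|_v^2$.
\item If $H\ge c_0\one_{B_{c_0}}$, there is $c_1=c_1(c_0)\in(0,1]$ such that $J[H]\ge c_1r^\gamma$ and $(a*H)\xi\cdot\xi\ge c_1|\xi|_v^2$. In particular $\tr(a*H)\ge c_1r^{\gamma+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be the integration variable and $z=v-w$. Where $|z|\ge r/2$, we have $|z|^s\lesssim r^s\la w\ra^{s_+}$ for any fixed $s$. Where $|z|<r/2$, $\la w\ra$ is comparable to $r$, so $|f(w)|\lesssim r^{-5}\|f\|_X$, and the integral of $|z|^s$ is $O(r^{s+3})$ for $s>-3$. This gives (a).

For (b), use $|z\wedge\xi|^2\le2|v\wedge\xi|^2+2|w|^2|\xi|^2$ in the first region and $|a(z)|\lesssim r^\gamma\la w\ra^2$ in the second. The gradient bound follows from (a) and $|\nabla(a(z)\xi\cdot\xi)|\le2|z|^\gamma(|z\wedge\xi|^2+|\xi|^2)$.

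For $|v|\le2$, (c) follows by compactness. For $|v|\ge2$ and $w\in B=B_{c_0}$, $|z|$ is comparable to $r$, and $\int_B|z\wedge\xi|^2dw=|B||v\wedge\xi|^2+\int_B|w\wedge\xi|^2dw$.
\end{proof}

Write $A=a*H$, and let $Q^*(H,\phi)=A:\nabla^2\phi+2(b*H)\cdot\nabla\phi$ be the adjoint of $Q(H,\cdot)$. For $\varphi=\varphi(r)$, direct computation gives
\begin{align}
Q(H,\varphi)&=\frac{\varphi'}r\tr A+\Big(\varphi''-\frac{\varphi'}r\Big)\frac{Av\cdot v}{r^2}+2(\gamma+3)J[H]\varphi,\label{radial}\\
Q^*(H,\Theta(r^2))&=4\Theta'(r^2)\big(J[r^2H]-r^2J[H]\big)+4\Theta''(r^2)\,Av\cdot v,\label{adj}\\
2u\,Q(H,u)&=Q(H,u^2)-2A\nabla u\cdot\nabla u+2(\gamma+3)J[H]u^2.\label{square}
\end{align}
By Lemma~\ref{coef}, $0\le Av\cdot v\lesssim r^{\gamma+2}\|H\|_Z$ for $H\ge0$.

Fix $q\in[9/2,5)$. We take $q=9/2$ except at one point of Lemma~\ref{tail}. A \emph{profile} with constant $K$ is a positive function $\varphi(r)$ such that
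\[
q\varphi\le-r\varphi'\le K\varphi,\qquad r^2|\varphi''|\le K\varphi .
\]

\begin{lem}\label{barrier}
Let $H\ge0$, let $\varphi$ be a profile, and let $0<\kappa<2(q-\gamma-3)$; the value $\kappa=1/2$ is always allowed. Then
\[
Q(H,\varphi)\le\big(-\kappa J[H]+C_{K,\kappa}\,r^{\gamma-2}\|H\|_Z\big)\varphi .
\]
\end{lem}

\begin{proof}
For $\eta\in(0,1)$ we have $|v-w|^2\ge(r-\la w\ra)^2\ge(1-\eta)r^2-\la w\ra^2/\eta$. Hence
\[
\tr A\ge2(1-\eta)r^2J[H]-2\eta^{-1}J[r^2H].
\]
In \eqref{radial}, the first term is at most $-qr^{-2}\varphi\tr A$ and the second is $O(r^{\gamma-2}\|H\|_Z\varphi)$. Take $\eta$ small and use Lemma~\ref{coef}(a).
\end{proof}

For $f\in X$, put $e_j=2^{5j}\|f\|_{L^\infty(\T^3\times D_j)}$ and define the \emph{envelope}
\[
\Phi_f(r)=100\sum_{j\ge0}e_j\,\frac{2^{(q-5)j}}{r^q(1+2^{-j}r)} .
\]
The $j$-th term dominates $|f|$ on $D_j$. Moreover $\sum_{i\in\mathbb Z}2^{(5-q)i}/(1+2^i)<\infty$. Therefore
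\begin{equation}\label{env}
|f|\le\Phi_f,\qquad\|\Phi_f\|_X\lesssim\|f\|_X,\qquad\Phi_{f+g}\le\Phi_f+\Phi_g .
\end{equation}
We call \emph{standard} the functions $\Phi_f$, $r^{-\gamma_+}\Phi_f$ (for $f\ne0$) and the positive multiples of $r^{-k}$, $5\le k\le8$. These functions, and their products with $(1+sr^{\gamma_+})^{-2}$ for any $s\ge0$, are profiles with $K=200$. Indeed, the profile inequalities hold term by term and are stable under sums.

\subsection{Regularization and comparison}
We use two published estimates, on the cylinders $\mathcal C_\rho=(-\rho^2,0]\times B_{\rho^3}\times B_\rho$.

\begin{thm}\label{reg}
Let $A$ be a measurable symmetric matrix field on $\mathcal C_1$ with $\Gamma^{-1}I\le A\le\Gamma I$.
\begin{enumerate}[(a)]
\item \textup{(Golse, Imbert, Mouhot and Vasseur \cite{GIMV}.)} If $|B|\le\Gamma$ and $u$ is a weak solution of $\TT u=\nabla\cdot(A\nabla u)+B\cdot\nabla u+S$ in $\mathcal C_1$, then
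\[
\|u\|_{C^\alpha(\mathcal C_{1/2})}\le C\big(\|u\|_{L^2(\mathcal C_1)}+\|S\|_{L^\infty(\mathcal C_1)}\big),
\]
with $\alpha>0$ and $C$ depending only on $\Gamma$.
\item \textup{(Henderson and Wang \cite[Theorem 1.1]{HW}.)} Let $\alpha\in(0,1)$, and let $A$ and $\beta$ have norm at most $\Gamma$ in $L^\infty_tC_x^{\alpha/3}C_v^\alpha(\mathcal C_1)$. If $u$ is smooth and $\TT u=A:\nabla^2u+\beta u$, then the H\"older seminorm of $\nabla^2u$ in this space, taken on $\mathcal C_{1/2}$, is at most $C\|u\|_{L^\infty(\mathcal C_1)}$. By interpolation, $|\nabla u(0)|\le C\|u\|_{L^\infty(\mathcal C_1)}$, with $C=C(\Gamma,\alpha)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{cauchy}
Let $H$ be admissible and let $V\ge0$ be bounded. Assume $|S|\le\sigma(t)r^{-9/2}$ with $\sigma\in L^1(0,T)\cap L^\infty_{\rm loc}((0,T])$.
\begin{enumerate}[(i)]
\item Let $u$ solve \eqref{lin}. Let $\psi(t,v)\ge0$ be continuous, $C^2$ in $v$ and locally Lipschitz in $t>0$. If $u(0)\le\psi(0)$, and $\partial_t\psi\ge Q(H,\psi)-V\psi+S$ on the set $\{u>\psi\}$, then $u\le\psi$. If $S=0$, then $\|u(t)\|_{L^1}\le\|u(0)\|_{L^1}$. In particular, solutions are unique.
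\item If $k\ge9/2$, $u(0)\le\sigma_0r^{-k}$ and $S\le\sigma_1(t)r^{-k}$, with $\sigma_0\ge0$ and $\sigma_1\ge0$ in the same class as $\sigma$, then
\begin{equation}\label{duhamel}
u(t)\le\exp\Big(C_k\int_0^t\|H\|_Z\Big)\Big(\sigma_0+\int_0^t\sigma_1\Big)r^{-k}.
\end{equation}
\item If $H\ge c_0\one_{B_{c_0}}$ and $r^{9/2}u_0$ is bounded, there is a solution with $u(0)=u_0$. It is locally H\"older continuous for $t>0$, and $\nabla u\in L^2_{\rm loc}([0,T]\times\OO)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $t>0$, the function $y=u-\psi$ is locally in $L^2_{t,x}H^1_v$, and $\TT y$ is locally in $L^2_{t,x}H^{-1}_v$. So the chain rule holds. Applied to convex approximations of the positive part, it gives $\TT y_+\le Q(H,y_+)$. We test this inequality with a smooth cutoff $\chi(v/n)$ equal to $1$ on $B_n$. We have
\[
|Q^*(H,\chi(\cdot/n))|\lesssim\|H\|_Z\,r^\gamma\one_{|v|\ge n},\qquad y_+\le|u|\lesssim r^{-9/2}.
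\]
Letting $n\to\infty$ shows that $\int y_+$ is nonincreasing. The $L^1$ bound follows in the same way from $y=\pm u$.

(ii) By Lemma~\ref{barrier}, the right side of \eqref{duhamel} is a supersolution.

(iii) On $(1/n,T)\times\T^3\times B_n$ the coefficients are bounded and uniformly elliptic. Lions' theorem gives a variational solution $u_n$ with datum $u_0$ and zero values on $|v|=n$. The supersolution in (ii) gives $|u_n|\lesssim r^{-9/2}$, uniformly in $n$. For $\chi\in C_c^\infty(\R^3)$, \eqref{square} then yields
\[
\|\chi u_n(t)\|_{L^2}^2+c_\chi\int_{1/n}^t\|\chi\nabla u_n\|_{L^2}^2\le\|\chi u_0\|_{L^2}^2+C_\chi\int_0^t(\|H\|_Z+\sigma).
\]
By Theorem~\ref{reg}(a), a subsequence converges locally uniformly for $t>0$, and the limit $u$ solves the equation. The weak formulation shows that $u(t)\rightharpoonup u_0$ as $t\to0$. The last inequality makes this convergence strong in $L^2_{\rm loc}$, hence in $L^1(\OO)$.
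\end{proof}

\subsection{Splitting of the operator}
In the rest of this section, $F$ is admissible on $[0,T]$ and $\MM$ is a Maxwellian, with
\[
\|F(t)-\mu\|_Z+\|\MM-\mu\|_Z\le\delta
\]
for a small $\delta$. Then $F\ge c_0\one_{B_{c_0}}$ with $c_0=1/50$. The parameters of $\MM$ are within $O(\|\MM-\mu\|_Z)$ of those of $\mu$, so
\begin{equation}\label{source}
\begin{gathered}
|Q(u,\MM)|\lesssim\|u\|_Z\,r^3e^{-2|v|^2/5},\\
\|Q(u,\mu)\|_\HH\lesssim\|u\|_\HH,\qquad\|Q(u,\MM-\mu)\|_\HH\lesssim\|\MM-\mu\|_Z\|u\|_\HH .
\end{gathered}
\end{equation}
The second line uses Young's inequality for the locally integrable kernel $|z|^\gamma$. We consider a solution of
\begin{equation}\label{eqf}
\TT f=Q(F,f)+Q(f,\MM)
\end{equation}
such that $\|f(t)\|_Z$ is bounded and $\Pi f(t)=0$ for all $t$. The main result of this section is the following.

\begin{prop}\label{decay}
There are $\delta,\lambda,C>0$, independent of $T$, such that $\|f(t)\|_Z\le C\theta(t)$, where
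\[
\theta(t)=\begin{cases}e^{-\lambda t}\|f(0)\|_Z&\text{if }\gamma\ge0,\\ \|f(0)\one_{r\ge L}\|_X+e^{L^{|\gamma|}-\lambda t}\|f(0)\|_X&\text{if }\gamma<0,\end{cases}
\]
and $L\ge0$ is arbitrary. If $\delta$ and $C$ may depend on $\lambda$, one can prescribe any $\lambda<\lambda_0$ for $\gamma>0$, and any $\lambda<\min(\lambda_0,4)$ for $\gamma=0$.
\end{prop}

Let $V=M\one_{r\le R}$, with $M$ and $R$ to be chosen. We write $f=h+g$, where
\begin{align}
\TT h&=Q(F,h)-Vh,&h(0)&=f(0),\label{eqh}\\
\TT g&=Q(F,g)+Q(g,\MM)+S,\quad S:=Q(h,\MM)+Vh,&g(0)&=0.\label{eqg}
\end{align}
Here $h$ is given by Lemma~\ref{cauchy}, and $g=f-h$.

\subsection{Decay of the tail}

\begin{lem}\label{tail}
For suitable $M,R$ and small $\delta$, we have $\|h(t)\|_Z\lesssim\theta(t)$. Here $\lambda$ is arbitrary if $\gamma>0$, is any number below $4$ if $\gamma=0$, and is small if $\gamma<0$.
\end{lem}

\begin{proof}
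\emph{Step 1. The case $\gamma\ge0$.} Let $\varphi=r^{-\gamma}\Phi_{r^\gamma f(0)}$. Then $|f(0)|\le\varphi$ and $\|\varphi\|_Z\lesssim\|f(0)\|_Z$. By Lemma~\ref{barrier},
\[
Q(F,\varphi)\le(-\kappa J[F]+Cr^{\gamma-2})\varphi .
\]
If $\gamma>0$, then $J[F]\ge c_1r^\gamma\to\infty$. If $\gamma=0$, then $J[F]\ge1-C\delta$, and $\kappa$ can be taken close to $4$ by taking $q$ close to $5$. In both cases $Q(F,\varphi)-V\varphi\le-\lambda\varphi$ for large $R$ and $M$. Hence $|h|\le e^{-\lambda t}\varphi$.

\emph{Step 2. The case $\gamma<0$.} By Lemma~\ref{barrier}, every envelope satisfies $Q(F,\Phi)\le V\Phi$ for large $R$ and $M$. So the part of $h$ issued from $f(0)\one_{r\ge L}$ stays below the envelope of this function.

For the other part, let $s=|\gamma|\le2$ and $\psi=e^{-\eta r^s}$ with $\eta\in(0,1]$. By \eqref{radial} and Lemma~\ref{coef},
\[
Q(F,\psi)/\psi\le-c_1s\eta+C\eta^2r^{s-2}+Cr^{-s}.
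\]
Choose $\eta$ small, and then $R$ and $M$ large. We get $Q(F,\psi)-V\psi\le-\lambda\psi$ for small $\lambda>0$. Since $|f(0)|\one_{r<L}\le\|f(0)\|_Xe^{L^s}\psi$, this part is bounded by $\|f(0)\|_Xe^{L^s-\lambda t}\psi$.
\end{proof}

\subsection{Decay of the Gaussian part}
Let $\omega=e^{-|v|^2/3}$ and $\|g\|_Y=\|g/\omega\|_{L^\infty}$, and write $\bar a=a*\mu$. The identity $Q(\mu,\mu)=0$ gives $\bar av\cdot v\le\tr\bar a$. Therefore
\[
Q(\mu,\omega)/\omega=-\tfrac23\tr\bar a+\tfrac49\bar av\cdot v+2(\gamma+3)J[\mu]\le-\tfrac29\tr\bar a+Cr^\gamma .
\]
Also $|Q(F-\mu,\omega)|\lesssim\delta r^{\gamma+2}\omega$. So for small $\delta$ there is $c_2>0$ with
\begin{equation}\label{gauss}
Q(F,\omega)\le(-2c_2r^{\gamma+2}+Cr^\gamma)\,\omega .
\end{equation}
By \eqref{source}, the source $Q(f,\MM)+Vh$ in \eqref{eqg} is $O(\omega)$. Comparison with $Ce^{Ct}\omega$ shows that $\|g(t)\|_Y$ is bounded on $[0,T]$.

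In the next two lemmas, $\theta$ is any positive $C^1$ function with $-\lambda\theta\le\theta'\le0$. The constants depend on $\theta$ only through $\lambda$.

\begin{lem}\label{L2}
Let $\lambda<\lambda_0$ and let $\delta$ be small depending on $\lambda$. If $\|h\|_Z\le\theta$, then $\|g\|_\HH\lesssim\theta$.
\end{lem}

\begin{proof}
\emph{Step 1. Comparison with the linearized flow.} Put
\[
\|g\|_*^2=\int_\OO\big(|\nabla u|_v^2+r^{\gamma+2}u^2\big),\qquad u=\mu^{-1/2}g .
\]
Since $b*\mu=-\bar av$, an integration by parts gives
\[
\la Q(\mu,g),g\ra_\HH=-\int_\OO\Big(\bar a\nabla u\cdot\nabla u+\tfrac14\bar av\cdot v\,u^2-(\gamma+3)J[\mu]u^2\Big).
\]
With \eqref{source} and Lemma~\ref{coef}, we obtain
\[
\la\Lambda g,g\ra_\HH\le-c\|g\|_*^2+C\|g\|_\HH^2,\qquad|\la Q(F-\mu,g),\phi\ra_\HH|\lesssim\|F-\mu\|_Z\|g\|_*\|\phi\|_* .
\]
Equation \eqref{eqg} reads
\[
\partial_tg=\Lambda g+Q(F-\mu,g)+Q(g,\MM-\mu)+S,\qquad\|S\|_\HH\lesssim\|h\|_Z .
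\]
Energy estimates for $g$ are justified by cutoffs in $v$, because $g=O(\omega)$ and $\omega^2/\mu$ has Gaussian decay. Fix $s\ge0$ and $\tau>0$. Let $\delta_s$ and $h_s$ be the suprema over $[s,s+\tau]$ of $\|F-\mu\|_Z+\|\MM-\mu\|_Z$ and of $\|h\|_Z$. The energy estimate gives
\[
\sup_{[s,s+\tau]}\|g\|_\HH^2+\int_s^{s+\tau}\|g\|_*^2\le C_\tau\big(\|g(s)\|_\HH^2+h_s^2\big).
\]
The same estimate for the difference with the linearized flow then gives, for $t\in[s,s+\tau]$,
\begin{equation}\label{step}
\|g(t)-e^{(t-s)\Lambda}g(s)\|_\HH\le C_\tau\big(\delta_s\|g(s)\|_\HH+h_s\big).
\end{equation}

\emph{Step 2. Iteration.} We have $\Pi g=-\Pi h$, so $\|\Pi g\|_\HH\lesssim\theta$. Choose $\tau$ with $C_0e^{-\lambda_0\tau}\le\frac14e^{-\lambda\tau}$, and then $\delta$ with $C_\tau\delta\le\frac14e^{-\lambda\tau}$. By \eqref{gap} and \eqref{step}, the numbers $y_n=\|g(n\tau)\|_\HH/\theta(n\tau)$ satisfy $y_0=0$ and $y_{n+1}\le y_n/2+C$. They are therefore bounded, and \eqref{step} covers the intermediate times.
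\end{proof}

\begin{lem}\label{Linfty}
Let $\lambda>0$, with $\lambda\le c_2$ if $\gamma=-2$. If $\|h\|_Z+\|g\|_\HH\le\theta$, then $\|g\|_Y\lesssim\theta$.
\end{lem}

\begin{proof}
Let $N=1+\sup_{[0,T]}\|g\|_Y/\theta$, which is finite. By \eqref{source} and \eqref{gauss}, there is $R_1$, independent of $N$ and $T$, such that for $r\ge R_1$,
\[
\partial_t(\theta\omega)-Q(F,\theta\omega)\ge\tfrac12c_2\theta\omega,\qquad|Q(g,\MM)+S|\le\tfrac14c_2N\theta\omega .
\]
For $t<0$, extend $g$ and $S$ by $0$, and $F$ by $\mu$. Theorem~\ref{reg}(a) bounds the $C^\alpha$ norm of $g(t)$ on $\{r\le R_1+1\}$ by $CN\theta(t)$. Interpolating with the $L^2$ bound gives
\[
|g|\le(N/2+C')\theta\omega\quad\text{for }r\le R_1,
\]
with $C'$ independent of $N$ and $T$. The right side is a supersolution for $r\ge R_1$. By Lemma~\ref{cauchy}(i), the inequality holds everywhere. Hence $N\le1+N/2+C'$.
\end{proof}

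\begin{proof}[Proof of Proposition~\ref{decay}]
The function $\theta$ of the statement satisfies $-\lambda\theta\le\theta'\le0$ for every $L$. Apply Lemmas~\ref{tail}, \ref{L2} and~\ref{Linfty} in turn, and use $\|g\|_Z\lesssim\|g\|_Y$.
\end{proof}

\section{The nonlinear equation}\label{sec:NL}

Every solution of \eqref{landau} conserves total mass, momentum and energy. To see this, test the equation with $\phi\,\chi(v/n)$, where $\phi=1,v_i,|v|^2$. We have
\[
|a*F|+r|b*F|\lesssim r^{\gamma+2}\|F\|_X+\|F\|_Z,
\]
and $\|F\|_X\|F\|_Z$ is integrable in time. So the cutoff can be removed by dominated convergence. Finally, $\int FQ^*(F,\phi)\,dv=0$ by symmetry.

\subsection{Short time estimates}

\begin{prop}\label{local}
Let $c_0\in(0,1]$. There are $\eta_0>0$ and $\nu\in[0,1/4]$, with $\nu>0$ exactly when $\gamma>0$, such that the following holds with $W_t=(1+\nu tr^{\gamma_+})^{-2}$. Let $G\in X$ and $t_0\in(0,1]$ satisfy
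\begin{equation}\label{t0}
\|\min(1,t_0r^{\gamma_+})\Phi_G\|_X\le\eta_0,
\end{equation}
which is true for small $t_0$. If $c_0\one_{B_{c_0}}\le F_0\le G$, then \eqref{landau} has a solution on $[0,t_0]$. Every solution on $[0,T]$, $T\le t_0$, satisfies
\begin{equation}\label{order}
\tfrac12c_0\one_{B_{c_0/2}}\le F\le2\Phi_GW_t
\end{equation}
and $\int_0^T\|F\|_Z\le1$. Moreover, if $\TT u=Q(F,u)$ and $|u(0)|\le\varphi$ with $\varphi$ standard, then $|u(t)|\le2\varphi W_t$.
\end{prop}

\begin{proof}
Let $H$ be admissible with $\int_0^T\|H\|_Z\le\eta$, where $\eta\le1$ is small depending on $c_0$. Let $u$ solve $\TT u=Q(H,u)$.

\emph{Step 1. Lower bound.} Suppose $u(0)=F_0$. Then $u\ge0$. Take $\zeta\in C_c^\infty(B_{c_0})$ with $0\le\zeta\le c_0$ and $\zeta=c_0$ on $B_{c_0/2}$. The function $\zeta-u$ solves \eqref{lin} with a nonpositive datum and with source $-Q(H,\zeta)=O(\|H\|_Zr^{-7})$. By \eqref{duhamel}, $\zeta-u\lesssim\eta$. So $u\ge c_0/2$ on $B_{c_0/2}$ if $\eta$ is small.

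\emph{Step 2. Upper bound.} Suppose also that $H\ge\frac12c_0\one_{B_{c_0/2}}$, so that $J[H]\ge c_1r^\gamma$. Take $\nu=c_1/4$ if $\gamma>0$, and $\nu=0$ otherwise. Then $\partial_tW_t\ge-\frac12J[H]W_t$. By Lemma~\ref{barrier}, $\varphi W_t\exp(C\int_0^t\|H\|_Z)$ is a supersolution for every standard $\varphi$. For small $\eta$, the bound $|u(0)|\le\varphi$ therefore implies $|u(t)|\le2\varphi W_t$.

\emph{Step 3. Closing the estimate.} Integrating on each $D_j$, we find, for any $\Phi\in X$,
\begin{equation}\label{W}
\int_0^{t_0}\|\Phi W_t\|_Z\,dt\lesssim\|\min(1,t_0r^{\gamma_+})\Phi\|_X,\qquad t\|\Phi W_t\|_Z\lesssim\|\Phi\|_X\quad(t\le1).
\end{equation}
Choose $\eta_0$ so that \eqref{t0} implies $\int_0^{t_0}\|2\Phi_GW_t\|_Z\le\eta/2$. Let $F$ be any solution. As long as $\int_0^t\|F\|_Z\le\eta$, Steps 1 and 2 with $H=u=F$ give \eqref{order}, and then this integral is at most $\eta/2$. By continuity, all the bounds hold on $[0,T]$.

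\emph{Step 4. Existence.} Let $\mathcal K\subset L^1((0,t_0)\times\OO)$ be the set of functions satisfying \eqref{order}. It is nonempty, closed and convex, and its elements are admissible. Map $H\in\mathcal K$ to the solution of $\TT u=Q(H,u)$ with $u(0)=F_0$. By Steps 1--3, this map sends $\mathcal K$ into itself. Its range is relatively compact, by Theorem~\ref{reg}(a) and \eqref{order}.

If $H_n\to H$ in $\mathcal K$, then $a*H_n$ and $b*H_n$ converge in $L^2_{\rm loc}((0,t_0]\times\OO)$, by domination. As in the proof of Lemma~\ref{cauchy}(iii), every limit point of the images solves the problem with coefficient $H$. By uniqueness for \eqref{lin}, the map is continuous. Schauder's theorem gives a fixed point.
\end{proof}

\begin{cor}\label{short}
In this setting, let $\MM$ be a Maxwellian close to $\mu$, and let $f=F-\MM$. Let $f^1$ solve $\TT f^1=Q(F,f^1)$ with $f^1(0)=f(0)$. Then, for $t\le T$,
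\begin{equation}\label{f2}
\|r^7(f-f^1)(t)\|_{L^\infty}\lesssim\int_0^t\|f^1\|_Z,
\end{equation}
and
\begin{equation}\label{shortest}
\|f(t)\|_X+t\|f(t)\|_Z+\int_0^t\|f\|_Z\lesssim\|f(0)\|_X,\qquad\|f(t)\|_Z\lesssim\|f(0)\|_Z .
\end{equation}
\end{cor}

\begin{proof}
The function $f$ solves \eqref{eqf}. So $f^2=f-f^1$ solves \eqref{lin} with zero datum and source $Q(f,\MM)$. By \eqref{source} and \eqref{duhamel},
\[
\|r^7f^2(t)\|_{L^\infty}\lesssim\int_0^t\|f\|_Z\lesssim\int_0^t\big(\|f^1\|_Z+\|r^7f^2\|_{L^\infty}\big).
\]
Gronwall's lemma gives \eqref{f2}. Proposition~\ref{local} bounds $|f^1|$ by $2\Phi_{f(0)}W_t$, and also by $2r^{-\gamma_+}\Phi_{r^{\gamma_+}f(0)}$ when $f(0)\in Z$. We conclude with \eqref{env} and \eqref{W}.
\end{proof}

\subsection{Cauchy problem and convergence to equilibrium}

\begin{proof}[Proof of Theorem~\ref{main}(i)--(iii)]
\emph{Step 1. A uniform time step.} By \eqref{env}, there are $\eps_1,t_0>0$ such that Proposition~\ref{local} applies with $c_0=1/50$ and $G=F_0$ whenever $\|F_0-\mu\|_X\le\eps_1$. Note that $\|\MM-\mu\|_Z+\|f_0\|_X\lesssim\eps_0$. By \eqref{shortest}, $\|f(t_0)\|_Z\lesssim\|f_0\|_X$. If $\gamma>0$, we take $t_0$ as the new origin of time in Steps 2 and 4. If $\gamma\le0$, then $Z=X$. So in those steps we may assume $\|f(0)\|_Z\lesssim\eps_0$.

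\emph{Step 2. Continuation and decay.} Let $\delta$ be given by Proposition~\ref{decay}. Suppose that a solution satisfies $\|F-\mu\|_Z+\|\MM-\mu\|_Z\le\delta$ on $[0,T]$. The conservation laws give $\Pi f=0$. Proposition~\ref{decay}, with $L=0$ if $\gamma<0$, then gives $\|f(T)\|_Z\lesssim\eps_0$, uniformly in $T$.

For small $\eps_0$, Step 1 allows us to continue the solution to $[0,T+t_0]$. By \eqref{shortest}, every continuation satisfies $\|f\|_Z\lesssim\eps_0$ there, so the bound by $\delta$ persists. By induction, every solution extends globally and satisfies the conclusion of Proposition~\ref{decay}. This gives the first bound in (i) and the first statement in (ii). Choosing $L^{|\gamma|}=\lambda t/2$ and renaming $\lambda$ gives (iii).

\emph{Step 3. Polynomial weights.} Let $k>5$. On $[0,t_0]$, the second bound in (i) follows from \eqref{duhamel}, \eqref{source} and \eqref{shortest}. For $t\ge t_0$ we have $\|f\|_Z\lesssim\|f_0\|_X\lesssim\|r^kf_0\|_{L^\infty}$. Lemma~\ref{barrier} gives $Q(F,r^{-k})\le-\frac14c_1r^{\gamma-k}$ for $r\ge R_k$, with $R_k$ large. For large $C_k$, the function $C_k\|r^kf_0\|_{L^\infty}r^{-k}$ is therefore a supersolution of \eqref{eqf} for $r\ge R_k$. It also dominates $|f|$ for $r\le R_k$ and at time $t_0$. Lemma~\ref{cauchy}(i) concludes.

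\emph{Step 4. The rate when $\MM=\mu$.} Let $\gamma=0$ and $\lambda<\min(\lambda_0,4)$. After a time depending only on $\lambda$, the norm $\|f\|_X$ is below the threshold $\delta(\lambda)$. We apply Proposition~\ref{decay} from that time.

Let $\gamma>0$. We run Step 2 with $\lambda=3\lambda_0/4$, and choose $V$ so that Lemma~\ref{tail} holds with rate $2\lambda_0$. Then \eqref{step} with $\tau=1$ gives
\[
\|g(n+1)-e^\Lambda g(n)\|_\HH\lesssim e^{-3\lambda_0n/2}\|f(0)\|_Z .
\]
Apply $I-\Pi$ and sum using \eqref{gap}. Together with $\Pi g=-\Pi h$ and \eqref{step}, this yields $\|g(t)\|_\HH\lesssim e^{-\lambda_0t}\|f(0)\|_Z$. Lemma~\ref{Linfty}, with $\lambda=\lambda_0$, gives the same bound in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}, except uniqueness]
Choose $t_0$ satisfying \eqref{t0}. Let $F_n$ be solutions on $[0,t_0]$ whose data lie between $c_0\one_{B_{c_0}}$ and $G$ and tend to $\mu$ in $L^1$. It suffices to show that $\|F_n(t_0)-\mu\|_Z\to0$.

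Let $f_n^1$ be as in Corollary~\ref{short}, with $\MM=\mu$. By Lemma~\ref{cauchy}(i), $\|f^1_n(t)\|_{L^1}\to0$. By Theorem~\ref{reg}(a), the convergence is locally uniform for $t>0$. Moreover $|f_n^1|\le2\Phi_{G+\mu}W_t$. By dominated convergence and \eqref{W}, $\|f_n^1(t)\|_Z\to0$ for each $t>0$ and in $L^1(0,t_0)$. The claim follows from \eqref{f2}.
\end{proof}

\subsection{Uniqueness}
The solutions above keep a lower bound of the form $c\one_{B_c}$. By \eqref{duhamel}, they also keep the bound on $r^kF$ over finite time intervals. We can therefore restart at the last time at which two solutions agree. So Theorem~\ref{main}(iv), and its counterpart in Theorem~\ref{large}, follow from the next statement.

\begin{prop}\label{uniq}
If $c_0\one_{B_{c_0}}\le F_0\le Cr^{-k}$ with $k>k_*$, then any two solutions $F,F'$ with datum $F_0$ agree for a short time.
\end{prop}

We may assume $k\le8$. By Proposition~\ref{local}, on a short interval $[0,T]$ both solutions satisfy the lower bound in \eqref{order} and are $O(r^{-k}W_t)$. Since $k>5+\gamma_+$, they are bounded in $Z$. Put $\beta=1+\gamma/2$, so that $|\xi|_v\le r^\beta|\xi|$.

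\begin{lem}\label{grad}
For $0<t\le T$ we have $|\nabla F|_v\lesssim\big(t^{-1/2}r^{\beta/3}+r^\beta\big)r^{-k}W_t$.
\end{lem}

\begin{proof}
We use the change of variables of \cite{CSS}. Fix $(t_*,x_*,v_*)$ and write $r_*=\la v_*\ra$. Let $P$ be the positive symmetric matrix with $|P\xi|=|\xi|_{v_*}$. For $\tau\le\frac12\min(t_*,r_*^{-2\beta})$, define on $\mathcal C_1$
\[
\tilde F(t,x,v)=F\big(t_*+\tau t,\;x_*+\tau tv_*+\tau^{3/2}Px,\;v_*+\tau^{1/2}Pv\big).
\]
The velocities involved lie within distance $1$ of $v_*$, so the corresponding norms $|\cdot|_v$ are uniformly equivalent. We have
\[
\TT\tilde F=\tilde A:\nabla^2\tilde F+\tilde J\tilde F,\qquad\tilde A=P^{-1}(a*F)P^{-1},\quad\tilde J=2(\gamma+3)\tau J[F].
\]
By Lemma~\ref{coef}, $\tilde A$ is uniformly elliptic, bounded and Lipschitz in $v$, and $\tilde J$ is bounded. Moreover $\tilde J$ is bounded in $C^{1/2}_v$, because
\[
\big||z|^\gamma-|z'|^\gamma\big|\lesssim|z-z'|^{1/2}\big(|z|^{\gamma-1/2}+|z'|^{\gamma-1/2}\big).
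\]

First take $\tau=\frac12t_*r_*^{-2\beta}$. The equation can be written in divergence form with bounded drift, so Theorem~\ref{reg}(a) applies. The smallest eigenvalue of $\tau^{3/2}P$ is at least $c\,t_*^{3/2}r_*^{-4}$. Hence, for all small $\alpha>0$,
\[
|F(t,x,v)-F(t,y,v)|\lesssim r^{-k}\big(r^4t^{-3/2}|x-y|\big)^\alpha .
\]
If $4\alpha<k-5-\gamma_+$, it follows that $\|F(t,x,\cdot)-F(t,y,\cdot)\|_Z\lesssim(t^{-3/2}|x-y|)^\alpha$.

Now take $\tau=\frac12\min(t_*r_*^{-2\beta/3},r_*^{-2\beta})$. Then $\tau^{3/2}\|P\|\le t_*^{3/2}$, so $\tilde A$ and $\tilde J$ are also bounded in $C^\alpha_x$. Theorem~\ref{reg}(b) gives $\tau^{1/2}|P\nabla F(t_*,x_*,v_*)|\lesssim\sup\tilde F$, which is the claim.

To meet the smoothness assumption of that theorem, mollify the coefficient $H=F$ and solve \eqref{lin} from the datum $F(t_*/4)$. The coefficient bounds are preserved, and the solutions are smooth by hypoellipticity. They converge locally uniformly to $F$, as in Step 4 of Proposition~\ref{local}.
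\end{proof}

The square of this bound is not integrable at $t=0$. We compensate with an averaging estimate, proved by a Fourier argument in the spirit of \cite{BD}.

\begin{lem}\label{avg}
Let $\tau\le1$. Suppose $d\in C([0,\tau];L^2(\OO))$, $d(0)=0$, and $\TT d=\nabla\cdot U$ with $U\in L^2((0,\tau)\times\OO)$. Then
\[
\int_0^\tau\|d\|_{L^2_xH^{-1}_v}^2\,dt\lesssim\tau^{6/5}\Big(\sup_t\|d\|_{L^2}^2+\|U\|_{L^2_{t,x,v}}^2\Big).
\]
\end{lem}

\begin{proof}
Extend $d$ and $U$ by zero to $t<0$, and let $(n,\xi)$ be the Fourier variables of $(x,v)$. For $s\ge0$,
\[
\hat d(t,n,\xi)=\hat d(t-s,n,\xi+sn)+i\int_0^s(\xi+s'n)\cdot\hat U(t-s',n,\xi+s'n)\,ds'.
\]
Let $N=\lceil\tau^{-1/5}\rceil$ and $|\xi|<N$. For $n\ne0$, use $s=2jN/|n|$ with $j=1,\dots,N$. The corresponding balls $B_N+sn$ are disjoint, and $|\xi+s'n|\le3N^2$. Square, integrate, and average over $j$. This gives
\[
\int_0^\tau\!\!\int_{B_N}|\hat d(t,n,\xi)|^2\,d\xi\,dt\le\frac2N\|\hat d(\cdot,n,\cdot)\|_{L^2_{t,\xi}}^2+18N^4\tau^2\|\hat U(\cdot,n,\cdot)\|_{L^2_{t,\xi}}^2 .
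\]
For $n=0$, the same bound follows by taking $s=t$. Now sum over $n$. The frequencies $|\xi|\ge N$ contribute at most $CN^{-2}\tau\sup_t\|d\|_{L^2}^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniq}]
Since $k>k_*$, we can choose $m=r^\ell$ with
\[
\tfrac72+\gamma_+<\ell<k-\tfrac52-\tfrac12\min(\gamma,0).
\]
The difference $d=F-F'$ solves
\[
\TT d=Q(F',d)+\nabla\cdot E,\qquad E=(a*d)\nabla F-(b*d)F .
\]
Let $|\cdot|_{v,*}$ be the dual norm of $|\cdot|_v$, and set $\mathcal N=\int_0^T\!\int_\OO|E|_{v,*}^2m^2$.

\emph{Step 1. Energy estimate.} For $H=F$ or $F'$, formula \eqref{adj} gives
\[
Q^*(H,m^2)+2(\gamma+3)J[H]m^2\le\big((2\gamma+6-4\ell)J[H]+Cr^{\gamma-2}\big)m^2\le Cm^2 .
\]
We use \eqref{square} with the weight $m^2$. Cutoffs in $v$ can be removed because $r^{\gamma_++2\ell-2k}$ is integrable. Applied to $F$, this shows that $m|\nabla F|_v\in L^2_{t,x,v}$. Next, the function
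\[
\psi(t)=\int r^{2\beta+2\ell-2k}W_t^2\,dv
\]
is integrable on $(0,1)$, because $\int_0^1W_t^2dt\lesssim r^{-\gamma_+}$. Since $|E|_{v,*}\lesssim|\nabla F|_v+r^\beta F$, it follows that $\mathcal N<\infty$.

Now apply the energy estimate to $d$, using $|\nabla m^2|_v\lesssim m^2$. We get
\begin{equation}\label{en}
\sup_{t\le T}\|md\|_{L^2}^2+\int_0^T\!\!\int_\OO|\nabla d|_v^2m^2\lesssim\mathcal N .
\end{equation}
In particular $\TT d=\nabla\cdot U$, where $U=(a*F')\nabla d-(b*F')d+E$ satisfies $\|U\|_{L^2_{t,x,v}}^2\lesssim\mathcal N$.

\emph{Step 2. Estimate of the source.} Let $\mathsf a=\sup_{\xi\ne0}|(a*d)\xi\cdot\xi|/|\xi|_v^2$. By Lemma~\ref{coef}(b) and the Cauchy--Schwarz inequality,
\[
\mathsf a+r^{-\gamma-1}|b*d|\lesssim\|md\|_{L^2_v}.
\]
The choice of $\ell$ gives $2\beta/3+2\ell-2k\le-3-\sigma$ for some $\sigma>0$. Lemma~\ref{grad} therefore yields
\begin{equation}\label{N}
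\mathcal N\lesssim\int_0^T\psi(t)\|md\|_{L^2}^2\,dt+\int_0^T\frac1t\int_\OO\mathsf a^2r^{-3-\sigma}\,dx\,dv\,dt .
\end{equation}
For $L\ge1$, split $d$ with a smooth cutoff $\chi(\cdot/L)$. For $|v|\le L$, the function $a(v-\cdot)\chi(\cdot/L)$ has $H^1$ norm $O(L^{9/2})$, and $|\xi|^2\lesssim L^2|\xi|_v^2$. The outer part of $d$ is estimated by Lemma~\ref{coef}(b), and it gains a power of $L$ because $\ell>7/2+\gamma_+$. The region $|v|>L$ contributes $O(L^{-\sigma}\|md\|^2_{L^2_v})$. After decreasing $\sigma$, we obtain
\[
\int\mathsf a^2r^{-3-\sigma}\,dv\lesssim L^{14}\|d\|_{H^{-1}_v}^2+L^{-\sigma}\|md\|_{L^2_v}^2 .
\]

\emph{Step 3. Conclusion.} By Lemma~\ref{avg} and \eqref{en}, the interval $(\tau/2,\tau)$ contributes at most $C(L^{14}\tau^{1/5}+L^{-\sigma})\mathcal N$ to the last term of \eqref{N}. Take $L=\tau^{-1/140}$ and sum over $\tau=2^{-j}T$. For some $\sigma'>0$,
\[
\mathcal N\le C\Big(\int_0^T\psi+T^{\sigma'}\Big)\mathcal N,
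\]
and $C$ does not increase when $T$ decreases. Hence $\mathcal N=0$ for small $T$, and $d=0$ by \eqref{en}.
\end{proof}

\section{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{sharp}(i)]
Take
\[
F_0=\mu+\sum_{j\ge n}e_j2^{-5j}\one_{D_j},\qquad e_j\ge0,\qquad\sum_je_j=\eps_0,
\]
with finitely many nonzero terms. As $n\to\infty$, the added mass tends to $0$ and the added momentum is $0$, while the added energy stays comparable to $\eps_0$. So $\|\MM-\mu\|_{L^1(B_1)}$ stays bounded below. By Theorem~\ref{main}, the solution is unique and converges uniformly to $\MM$.

It remains to make $F_0-\mu$ small. If $\int r^2m^{-1}dv=\infty$, then $\sum_j2^{5j}/m(2^{j+1})=\infty$. For any $\eps>0$ and any $n$ we can thus choose $e_j\le\eps2^{5j}/m(2^{j+1})$, which gives $\|m(F_0-\mu)\|_{L^\infty}\le\eps$. If $k<5-3/p$, take a single term. Its $E^p_k$ norm is $O(2^{(k-5+3/p)n})$.
\end{proof}

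\begin{proof}[Proof of Theorem~\ref{sharp}(ii)]
\emph{Step 1. The data.} Fix $\eps_1$ small compared with $\eps_0$, and let $0<\eps\le\eps_1$. Put $\rho(x)=1+\eps\cos2\pi x_1$. Let $\psi$ be smooth and $1$-periodic, with $0\le\psi\le1$, $\psi(0)=1$ and $\int_0^1\psi\le\eps$. Let $\chi\in C_c^\infty((1/2,4))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[1,2]$. Since $\gamma>-1$, we can choose $\sigma$ with $1-\gamma<\sigma<2-\gamma_+$. For large $R$, set
\[
N=R^\sigma,\qquad\alpha=\eps_1R^{-k-3/p},\qquad t_*=\frac1{\eps NR^\gamma},
\]
\[
F_0=\rho\,\mu_R+\alpha\,\chi(r/R)\,\psi(Nr/R).
\]
Here $\mu_R$ is the Maxwellian for which $F_0$ has the same mass, momentum and energy as $\mu$.

Since $\alpha R^5\le\eps_1$, the second term has mass $O(R^{-2})$ and energy $O(\eps)$. So the parameters of $\mu_R$ are within $O(\eps)$ of those of $\mu$, and
\[
\|F_0-\mu\|_X\lesssim\eps_1,\qquad\|F_0-\mu\|_{E^p_k}\lesssim\eps^{1/p}.
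\]
Theorem~\ref{main} gives a unique global solution. We now fix $\eps$ and let $R\to\infty$. The constants in Steps 2 and 3 may depend on $\eps$. Note that $N\to\infty$ and $Rt_*\to0$.

\emph{Step 2. The coefficients.} On $[0,t_*]$, \eqref{shortest} gives $\|F\|_X\lesssim1$ and $\|F\|_Z\lesssim R^{\gamma_+}$. Write $F=F^1+\alpha u$, where $F^1\ge0$ and $u\ge0$ solve the linear equation with coefficient $F$ and data $\rho\mu_R$ and $\chi(r/R)\psi(Nr/R)$. The difference $F^1-\rho\mu_R$ has zero datum and source $O(R^{\gamma_+}r^{-7})$. By \eqref{duhamel},
\[
|F^1-\rho\mu_R|\le o(1)\,r^{-7},\qquad\alpha u\lesssim R^{-1/2}r^{-9/2}.
\]
Thus $\int F\,dv=\rho(x)+o(1)$, uniformly. Moreover $\big||v-w|^{\gamma+2}-r^{\gamma+2}\big|\lesssim r^{\gamma+1}\la w\ra+\la w\ra^{\gamma+2}$. For $R/2\le r\le4R$, it follows that
\[
\tr(a*F)=2\rho\,r^{\gamma+2}+o(R^{\gamma+2}),\qquad(a*F)v\cdot v\lesssim R^{\gamma+2+\gamma_+},\qquad J[F]\lesssim R^\gamma .
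\]

\emph{Step 3. An approximate solution.} Define
\[
U=\chi(r/R)\,\psi\Big(\frac NR\big(r+2t\rho(x)r^{\gamma+1}\big)\Big).
\]
For $t\le t_*$ we have $tR^\gamma=O(1/N)$. Therefore
\[
\partial_rU=\frac NR\chi\psi'+O(R^{-1}),\qquad\partial_r^2U=O(N^2R^{-2}),\qquad v\cdot\nabla_xU=O(R).
\]
Insert these bounds in \eqref{radial}. The choice of $\sigma$ gives $R=o(NR^\gamma)$ and $NR^{\gamma_+-2}\to0$. We find
\[
Q(F,U)=2\rho\,r^{\gamma+1}\frac NR\chi\psi'+o(NR^\gamma)=\TT U+o(1/t_*).
\]
The error is supported in $R/2\le r\le4R$, so it is at most $o(1/t_*)R^7r^{-7}$. By \eqref{duhamel}, $|u-U|\le o(1)R^7r^{-7}$ on $[0,t_*]$.

\emph{Step 4. Conclusion.} Let $R\le r\le2R$ and $t=t_*$. As $x$ varies, the argument of $\psi$ covers an interval of length $4(r/R)^{\gamma+1}\ge1$. Hence $\sup_xU=1$. Since $F\ge\alpha u$ and $\mu=o(\alpha)$ on this shell, we have $\sup_x(F(t_*)-\mu)\ge\alpha/2$ there for large $R$. Thus
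\[
\|F(t_*)-\mu\|_{E^p_k}\ge c\,\alpha R^{k+3/p}=c\,\eps_1,
\]
with $c$ independent of $\eps$. Since $\eps$ is arbitrary, $\mu$ is unstable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(iii)]
We have $J[F]\le C_1r^\gamma$ for all times. Fix $t_1\ge1$, and put $L=t_1^{1/|\gamma|}$ and $K=e^{4C_1}$. Choose a smooth convex function $\Theta$ that vanishes on $[0,KL^2]$, is affine at infinity, and satisfies $0\le\Theta(y)\le y$ for all $y\ge0$ and $\Theta(y)\ge y/2$ for $y\ge4KL^2$. Let
\[
\phi(t,v)=\Theta\big(e^{4C_1t/t_1}r^2\big),\qquad0\le t\le t_1 .
\]
On the support of $\phi$ we have $r\ge L$, so $J[F]\le C_1/t_1$ there. By \eqref{adj}, $\partial_t\phi+Q^*(F,\phi)\ge0$. Hence $\int F\phi$ is nondecreasing; the cutoff argument is the same as for the conservation of energy. Therefore
\[
\frac12\int_{\{r^2\ge4KL^2\}}F_0\,r^2\le K\int_{\{r\ge L\}}F(t_1)\,r^2\le C\|f(t_1)\|_X+Ce^{-cL^2}.
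\]
Since $|\gamma|\le2$, we have $L^2\ge t_1$, and the result follows.
\end{proof}

\end{document}
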